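# A short proof of the Crane–Yetter classification of categorified Drinfeld doubles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crane and Yetter classified the biunital bitensor categories that categorify the Drinfeld double of a finite group. Their proof solves an overdetermined system of twelve unit equations, and then a second system for equivalences. We give a self-contained proof in which three substitutions into the cocycle equations replace both calculations. It applies to every bicrossproduct of finite groups. It also shows that a conjugation-invariance condition in the original statement is spurious.

## 1. Previous work and what is new

Let $G$ be a finite group and $K$ an algebraically closed field of any characteristic. The main theorem of Crane and Yetter [CY, Theorems 3.1 and 3.2] concerns semisimple bitensor categorifications of $D(\mathbb N[G])$. (We refer throughout to the arXiv version.) It says the following.

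* Without unit and counit, skeletal categorifications correspond to 3-cocycles $(\alpha,\phi,\beta)$ of a double complex.
* With unit and counit, they correspond to such a cocycle together with two functions $G\to K^\times$, subject to a conjugation-invariance condition.
* In both cases, equivalence classes correspond to the elements of a cohomology group $\mathbb H_3$.

The original proof is the only one I know. The cocycles are used in [CKS], and an infinitesimal analogue is proved in [CY2]. In characteristic zero, Green [Gr] and Décoppet–Yu [DY] describe all finite semisimple Hopf categories in group-theoretical terms, using the much heavier reconstruction and Morita theory of fusion 2-categories.

The proof in [CY] first translates the axioms into scalar equations. This settles the case without units, and we need the same translation (§3). The original proof then has three further stages:

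1. Solve twelve equations for the seven unit constraints, and check that the redundant equations are consistent.
2. Carry out a similar analysis for the seven unit axioms of an equivalence.
3. Adjust the cocycle so that the invariance condition can be met.

Most of the checks in the first two stages are omitted in [CY].

**What is new** is the replacement of these three stages by §4. We normalize the cocycle, after which identity maps satisfy all twelve equations. Every other solution is obtained by transport of structure, so no consistency check is needed. The classification up to equivalence then follows from uniqueness. We also correct the statement: the invariance condition is not necessary for any nonabelian $G$. Section 5 proves this and recovers the printed statement for the printed equations.

The tools are classical. The double complex goes back to Kac [Ka]. For its description by squares and grids, and for transposition, see [AN, BSV]. Normalization of cocycles is due to Eilenberg and Mac Lane [EM], and its use to trivialize unit constraints is standard for pointed tensor categories [EGNO, §2.6]. The principle that units carry no extra information is due to Saavedra; see [Ko], and [Ye, §6] for deformations. The extension to bicrossproducts was announced without proof in [CY]. No result from these sources is assumed below.

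## 2. Statement

### Squares and grids

Let $E=GH$ be a finite group, with subgroups satisfying $G\cap H=\{e\}$. A *square* has top and bottom edges in $G$ and left and right edges in $H$, with
$$\text{top}\cdot\text{right}=\text{left}\cdot\text{bottom}.$$
Any two adjacent edges may be chosen freely, and they determine the square. Squares sharing an edge compose, horizontally or vertically. Let $1_h$ be the square with top and bottom $e$ and both sides $h$. Let $\iota_g$ be the square with both sides $e$ and top and bottom $g$.

Let $B$ be the bialgebra over $\mathbb N$ with the squares as basis and the following operations.

* The product $xy$ is the horizontal composite, or $0$ if that is undefined. The unit is $\sum_h1_h$.
* The coproduct of $x$ is $\sum y\otimes z$, over all ways to cut $x$ into an upper square $y$ and a lower square $z$. The counit is $1$ on each $\iota_g$ and $0$ on other squares.

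If $H$ is a copy of $G$ and $E=H\rtimes G$ with the conjugation action, then $B=D(\mathbb N[G])$. The basis element $(g,\hat h)$ of [CY] is the square with top and bottom $g$, right edge $h$ and left edge $ghg^{-1}$.

An *$(n,m)$-grid* is an array of matching squares with $n$ columns and $m$ rows. It is freely determined by its top edges and right edges, that is, by an element of $G^n\times H^m$. We use this description also when $n$ or $m$ is $0$. Commas denote placing side by side, and slashes denote stacking.

An *identity column* consists of squares $1_h$, and an *identity row* consists of squares $\iota_g$. In formulas, $1$ and $\iota$ denote whichever identity column or row fits.

Let $C^{n,m}$ be the group of $K^\times$-valued functions on $(n,m)$-grids. **We write $K^\times$ additively.** In terms of columns, put
$$df(x_0,\dots,x_n)=f(x_1,\dots,x_n)+\sum_{i=1}^{n}(-1)^if(\dots,x_{i-1}x_i,\dots)+(-1)^{n+1}f(x_0,\dots,x_{n-1}).$$
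Define $\partial$ by the same formula on rows. These are commuting differentials, called $\tilde d_1$ and $d_2$ in [CY].

Let $Z$ be the group of *cocycles*: triples $\omega=(\alpha,\phi,\beta)\in C^{3,1}\times C^{2,2}\times C^{1,3}$ with
$$d\alpha=0,\qquad d\phi=\partial\alpha,\qquad \partial\phi=d\beta,\qquad \partial\beta=0.$$
Let $\mathbb H_3$ be its quotient by the *coboundaries*
$$D(a,b)=(da,\ \partial a+db,\ \partial b),\qquad a\in C^{2,1},\ b\in C^{1,2}.$$
This is the total cohomology group of $(C^{n,m})_{n,m\ge1}$ used in [CY].

### Categorifications

A *biunital bitensor category* is a linear category $\mathcal C$, equivalent to a finite power of $\mathrm{Vect}_K$, with four linear functors
$$\otimes:\mathcal C\boxtimes\mathcal C\to\mathcal C,\quad I:\mathrm{Vect}\to\mathcal C,\quad \Delta:\mathcal C\to\mathcal C\boxtimes\mathcal C,\quad \epsilon:\mathcal C\to\mathrm{Vect}$$
and ten natural isomorphisms, called *constraints*:

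| Constraint | Dual constraint |
|---|---|
| $\alpha:(X\otimes Y)\otimes W\to X\otimes(Y\otimes W)$ | $\beta:(\Delta\boxtimes\mathrm{id})\Delta\to(\mathrm{id}\boxtimes\Delta)\Delta$ |
| $\phi:\Delta(X\otimes Y)\to\Delta X\otimes\Delta Y$ | $\phi$ |
| $\rho:X\otimes I\to X$ | $r:(\mathrm{id}\boxtimes\epsilon)\Delta\to\mathrm{id}$ |
| $\lambda:I\otimes X\to X$ | $l:(\epsilon\boxtimes\mathrm{id})\Delta\to\mathrm{id}$ |
| $\delta:\Delta I\to I\boxtimes I$ | $\tau:\epsilon(X\otimes Y)\to\epsilon X\otimes\epsilon Y$ |
| $\eta:\epsilon I\to K$ | $\eta$ |

Eight axioms say that $\mathcal C$ is monoidal and that $(\Delta,\phi,\delta)$ and $(\epsilon,\tau,\eta)$ are strong monoidal functors. The other eight axioms are their duals. The seven constraints other than $\alpha,\phi,\beta$ are the *unit constraints*.

A *categorification* of $B$ is such a category whose Grothendieck bialgebra is identified with $B$. An *equivalence* of categorifications induces the identity on $B$. It preserves the four functors up to specified isomorphisms, which must intertwine the ten constraints.

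Let $\mathcal V$ be a skeleton of the category of finite-dimensional vector spaces graded by squares. A linear functor $\mathcal V^{\boxtimes n}\to\mathcal V^{\boxtimes m}$ is, up to isomorphism, a matrix of vector spaces. Composition is matrix multiplication, and a natural isomorphism is a matrix of linear isomorphisms.

The structure constants of $B$ are $0$ or $1$. Replacing each $1$ by $K$ gives four *standard functors*. Since dimensions determine a matrix up to isomorphism, every categorification is equivalent to $\mathcal V$ with the standard functors and some constraints. A skeletal one is isomorphic to such a model. So, as in [CY], a *skeletal categorification* means a choice of constraints for the standard functors that satisfies the axioms.

We will see that the constraints are functions on grids. Put $\rho_0(h)=\rho(1_h)$ and $r_0(g)=r(\iota_g)$. These are the functions $\rho(e;\hat h)$ and $r(g;\hat e)$ of [CY].

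**Theorem.**

**(a)** *Taking $(\omega,\rho_0,r_0)$ gives a bijection from the skeletal biunital categorifications of $B$ to*
$$Z\times\mathrm{Map}(H,K^\times)\times\mathrm{Map}(G,K^\times).$$

**(b)** *Taking the class of $\omega$ gives a bijection from equivalence classes of biunital categorifications to $\mathbb H_3$.*

**(c)** *If $I$ and $\epsilon$ are omitted, skeletal categorifications correspond to $Z$, and their equivalence classes to $\mathbb H_3$. If $\Delta$ is also omitted, they correspond to the 3-cocycles of $(C^{\bullet,1},d)$, and their equivalence classes to $H^3(C^{\bullet,1},d)$.*

## 3. The axioms in coordinates

The matrix of a composite of standard functors has a distinguished basis. It is indexed by the ways to label the inputs, outputs and intermediate factors by squares, compatibly with the operations of $B$.

For the source and the target of a constraint with $n$ inputs and $m$ outputs, these labellings are the $(n,m)$-grids. The inputs are the composites of the columns, and the outputs are the composites of the rows. This is immediate except for $\Delta(X\otimes Y)$. There, a cut of $xy$ into an upper and a lower square comes from a unique $(2,2)$-grid: the one with the top edges of $x,y$ and the right edges of the two pieces.

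The inputs and outputs determine the grid, so every matrix entry has dimension at most one. Hence **a constraint with $n$ inputs and $m$ outputs is an element of $C^{n,m}$.**

To read off an axiom, follow the basis vector given by a grid around the diagram. Each arrow contributes the value of its constraint on the blocks of the grid that it involves. For example, on a $(3,2)$-grid with columns $x,y,z$, the hexagon for $\Delta$ reads
$$\phi(xy,z)+\phi(x,y)+\alpha(\text{top row})+\alpha(\text{bottom row})=\alpha(\text{merged rows})+\phi(x,yz)+\phi(y,z).$$
This is $d\phi=\partial\alpha$. The first eight axioms are:

| | Axiom | Equation |
|---|---|---|
| (1) | pentagon | $d\alpha=0$ |
| (2) | hexagon for $\Delta$ | $d\phi=\partial\alpha$ |
| (3) | triangle | $\rho(x)=\alpha(x,1,y)+\lambda(y)$ |
| (4) | right unit for $\Delta$ | $\phi(x,1)+\delta(\text{right side of }x)+\partial\rho(x)=0$ |
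| (5) | left unit for $\Delta$ | $\phi(1,x)+\delta(\text{left side of }x)+\partial\lambda(x)=0$ |
| (6) | hexagon for $\epsilon$ | $\alpha(\iota_g,\iota_{g'},\iota_{g''})+d\tau(g,g',g'')=0$ |
| (7) | right unit for $\epsilon$ | $\rho(\iota_g)=\tau(g,e)+\eta$ |
| (8) | left unit for $\epsilon$ | $\lambda(\iota_g)=\tau(e,g)+\eta$ |

Reflecting grids in the main diagonal exchanges $G$ with $H$, $d$ with $\partial$, $1$ with $\iota$, and each constraint with its dual. The dual axioms are therefore the *transposes* (1′)–(8′) of these equations. In particular, (1), (2), (1′) and (2′) say exactly that $\omega\in Z$.

**Transport.** Consider automorphisms of the functors $\otimes,\Delta,I,\epsilon$, that is, a quadruple
$$\gamma=(a,b,u,v)\in C^{2,1}\times C^{1,2}\times C^{0,1}\times C^{1,0}.$$
It induces an automorphism $\gamma_F$ of every composite $F$ of these functors. *Transport by $\gamma$* replaces each constraint $\theta:F\to F'$ by $\gamma_{F'}\circ\theta\circ\gamma_F^{-1}$. This conjugates every axiom diagram, so the result is again a categorification. Reading off scalars as before, transport acts by
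$$\omega\mapsto\omega+D(a,b),\qquad \rho_0\mapsto\rho_0-a(1,1)-u,\qquad r_0\mapsto r_0-b(\iota/\iota)-v.\tag{T}$$
Thus, **for any $a$ and $b$, we can give $\rho_0$ and $r_0$ any values we like by choosing $u$ and $v$.**

An equivalence of skeletal categorifications fixes every simple object. Its underlying functor is therefore isomorphic to the identity, and may be replaced by the identity. Its four structure isomorphisms then form a quadruple $\gamma$, and its ten axioms say that the target is the transport of the source by $\gamma$. So **two skeletal categorifications are equivalent exactly when one is a transport of the other.**

The same reasoning applies when $I$ and $\epsilon$, or $I$, $\epsilon$ and $\Delta$, are omitted. This proves (c).

## 4. Proof of (a) and (b)

Call $\omega$ *column-normal* if
$$\alpha(x,1,y)=0,\qquad\phi(x,1)=\phi(1,y)=0,\qquad\beta(1)=0$$
identically. Call it *row-normal* if the transposed conditions hold.

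**Lemma.** *Every cocycle is cohomologous to one that is both column-normal and row-normal.*

*Proof.* For $a\in C^{2,m}$ and $b\in C^{1,m}$, the definition of $d$ gives
$$da(x,1,y)=a(1,y)-a(x,1),\qquad db(x,1)=db(1,y)=b(1).\tag{$*$}$$
Also, an identity column remains one when rows are merged or dropped, or when identity rows are added. In particular, $\partial$ preserves the property of vanishing whenever a specified column is an identity.

*Step 1.* The equation $d\alpha(x,1,1,y)=0$ reads
$$\alpha(x,1,y)=\alpha(x,1,1)+\alpha(1,1,y).$$
In particular $\alpha(1,1,1)=0$. Put $a(x,y)=\alpha(1,1,y)-\alpha(x,1,1)$. By $(*)$, $da(x,1,y)=\alpha(x,1,y)$. After subtracting $D(a,0)$, we have $\alpha(x,1,y)=0$.

*Step 2.* Now $d\phi(x,1,y)=\partial\alpha(x,1,y)=0$. By $(*)$, $\phi(x,1)=\phi(1,y)$ for all adjacent $x,y$, so both equal $\phi(1,1)$. Put $b(x)=\phi(x,1)$ and subtract $D(0,b)$. This leaves $\alpha$ unchanged, and by $(*)$ it gives $\phi(x,1)=\phi(1,y)=0$.

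*Step 3.* Now $\beta(1)=d\beta(1,1)=\partial\phi(1,1)=0$. So $\omega$ is column-normal.

The transposed steps make $\omega$ row-normal. They subtract first $D(0,b')$ and then $D(a',0)$, where
$$b'(x/y)=\beta(\iota/\iota/y)-\beta(x/\iota/\iota),\qquad a'(x)=\phi(x/\iota),$$
each computed from the current cocycle. If that cocycle is column-normal, the cochain computed from it vanishes on every grid with an identity column. Its coboundary is then column-normal, by $(*)$ and the remark on $\partial$. So both subtractions preserve column-normality. ∎

**Existence in (a).** Let $(\omega,\rho_0,r_0)$ be given. By the Lemma, $\omega=\omega'+D(a,b)$ with $\omega'$ column-normal and row-normal. Take $\omega'$ and set all seven unit constraints to $0$. Every term of (3)–(8) and of their transposes vanishes, so this is a categorification. Transport it by $(a,b,u,v)$, with $u$ and $v$ chosen by (T) to give the required $\rho_0$ and $r_0$.

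**Uniqueness in (a).** The triple $(\omega,\rho_0,r_0)$ determines the unit constraints one at a time. Equation (3) with $x=1$ determines $\lambda$, and then with $y=1$ it determines $\rho$. Equation (4) determines $\delta$. The transposed equations determine $l$, $r$ and $\tau$. Finally, (7) determines $\eta$.

**Proof of (b).** Equivalent categorifications have cohomologous cocycles by (T), and every class occurs by (a). Suppose that two skeletal categorifications have cocycles $\omega$ and $\omega+D(a,b)$. Transport the first by $(a,b,u,v)$, with $u$ and $v$ chosen so that its $\rho_0$ and $r_0$ become those of the second. By uniqueness, the result is the second categorification. Hence the two are equivalent. ∎

## 5. The invariance condition in the original statement

This section only compares the two statements. Let $B=D(\mathbb N[G])$. Theorem 3.2 of [CY] is parts (a) and (b), except that it restricts the triples in (a). In their notation, written additively, it requires
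$$\phi(e,e;\hat h,\hat k)+d_2\rho(e;\hat h,\hat k)$$
to be invariant under simultaneous conjugation of $h$ and $k$. By (4) with $x=1$, this expression is $-\delta(h,k)$.

The condition comes from a slip in the left unit axiom for $\Delta$. The table in [CY] evaluates $\delta$ in (5) on the right side of $x$. But the summand of $I$ that acts on $(g,\hat h)$ from the left is $(e,\widehat{ghg^{-1}})$, so the left side is the correct one.

**The condition is not necessary for any nonabelian $G$.** Choose $s,g\in G$ with $t=g^{-1}sg\ne s$. Let $\rho_0$ take a value $c\neq0$ at $s$ (a scalar other than $1$) and vanish elsewhere. By (a), the triple $(0,\rho_0,0)$ gives a categorification. It is just the trivial one, transported along an automorphism of $I$.

Since $|G|\ge6$, we can choose $k\notin\{e,s,t,s^{-1}t\}$. Then
$$\partial\rho_0(s,k)=c,\qquad\partial\rho_0(gsg^{-1},gkg^{-1})=0.$$
So this categorification violates the condition.

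**Everything else in the original statement holds.** By (a), every skeletal categorification is determined by its triple, and every triple satisfying the condition occurs. By the existence proof and uniqueness, every categorification is also equivalent to one with $\delta=0$, which satisfies the condition.

Finally, suppose one replaces (5) by its version in [CY]. Our uniqueness argument does not use (5). So a solution of the altered system must be the categorification that (a) assigns to its triple. That categorification satisfies the altered equation exactly when $\delta$ agrees on the two sides of every column, that is, when $\delta$ is conjugation-invariant. This gives precisely the parametrization printed in [CY].
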